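\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\one}{\mathbf{1}}

\title{Best of Three Distortion Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized voting rule sees only rankings, but it is judged by the cardinal preferences behind them. There are three standard ways to judge it: metric distortion, utilitarian distortion, and proportional fairness, which also controls the Nash welfare and the core. Gkatzelis, Latifian, and Shah showed that one rule can come close to the optimum in the first two. Their rule is polynomially far from optimal in the third, and the rule that optimizes the third has unbounded metric distortion.

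We show that one rule can serve all three. With $m$ alternatives it has utilitarian distortion $O(\sqrt m)$ and proportional fairness $O(\log m)$, both asymptotically optimal, and its metric distortion is within any fixed $\varepsilon$ of the best possible. We also determine the three-way trade-off when agents report only their top $t$ alternatives. Subject to metric distortion $D$, the optimal utilitarian distortion is $\Theta\big(m/\sqrt t+(m/t)^{3/2}/\sqrt D\big)$. It can be attained together with proportional fairness $\Theta(m/t+\log m)$, which is optimal even with no constraint on distortion. Finally, we show that optimal utilitarian distortion is incompatible with independence of clones. Our upper bounds all come from one fixed point: a lottery that reproduces itself when a random agent is asked to improve on it.
\end{abstract}

\section{Introduction}

Suppose that $n$ agents rank $m$ alternatives and a voting rule returns a lottery over the alternatives. The rankings hide how strongly the agents feel, so the rule may miss the outcome that is best for them. The distortion framework~\cite{PR06} measures the worst-case loss. What counts as a loss depends on a model of the hidden preferences, and three models are in wide use.

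\medskip
$\bullet$ In the \emph{metric} world, an agent's cost for an alternative is her distance to it, and the objective is the total cost. Constant distortion is possible. The best constant lies between $2.1126$~\cite{CR22} and $2.1248$~\cite{CFH+26}.

\medskip
$\bullet$ In the \emph{utilitarian} world, each agent divides one unit of utility among the alternatives, and the objective is the total utility. The best distortion is $\Theta(\sqrt m)$~\cite{BCHL+15,EKPS24}.

\medskip
$\bullet$ In the \emph{fair} world, utilities are neither metric nor normalized, and the objective is proportional fairness. This objective does not depend on how any agent scales her utilities. A bound on it gives the same bound for the Nash welfare and for the approximate core. The best guarantee is $\Theta(\log m)$~\cite{EKPS24}.

\medskip
A designer rarely knows which model is right. Gkatzelis, Latifian, and Shah~\cite{GLS23} therefore asked for rules that do not need to know. Their Truncated Harmonic rule has metric distortion $3+\varepsilon$ and utilitarian distortion $O(\sqrt m\log m)$. This guarantee still requires one of two assumptions, the triangle inequality or a normalization of utilities. The fair world is the one that requires neither, and there the rule loses a factor $\Omega(\sqrt m)$.

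There is a real obstacle to adding the third world. The known proofs of the optimal utilitarian and fairness bounds give some probability to every alternative. A metric guarantee forbids this: if only a fraction $x$ of the agents support an alternative, then it may be very far away, and it can receive probability only $O(x)$. Mixing a fair rule with a metric rule does not help, since the mixture inherits the unbounded metric distortion. We show how to get around this obstacle.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
Rule & Metric & Utilitarian & Proportional fairness\\
\midrule
$g$-stable lottery~\cite{CFH+26} & $\le 2.1248$ & -- & --\\
Stable Lottery Rule~\cite{EKPS24} & Unbounded & $\Theta(\sqrt m)$ & --\\
Fairness-optimal lottery~\cite{EKPS24} & Unbounded & -- & $\Theta(\log m)$\\
Truncated Harmonic~\cite{GLS23} & $3+\varepsilon$ & $O(\sqrt m\log m)$ & $\Omega(\sqrt m)$\\
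\midrule
Stationary Nomination & $3+\varepsilon$ & $\Theta(\sqrt m)$ & $\Theta(\log m)$\\
\quad mixed with the rule of~\cite{CFH+26} & $\le 2.125$ & $\Theta(\sqrt m)$ & $\Theta(\log m)$\\
\bottomrule
\end{tabular}
\caption{Guarantees with full rankings, for fixed $\varepsilon>0$. The last two rows are new. A dash marks an entry that we do not evaluate.}
\end{table}

\subsection{Our Results}

\paragraph{Full rankings.} We introduce the \emph{Stationary Nomination} rule. Given a tentative lottery, a random agent nominates an alternative that she likes at least as much as a draw from that lottery. The rule returns a lottery that equals the distribution of the nominee. It has metric distortion $3+\varepsilon$, utilitarian distortion $O(\sqrt m/\varepsilon)$, and proportional fairness $O(\log m/\varepsilon)$ (Theorem~\ref{thm:rule}). A lottery with these guarantees can be computed in polynomial time. Because its metric distortion is bounded, the rule can be mixed into any other rule at negligible metric cost. Hence $3$ can be replaced by the optimal metric distortion, whatever that constant turns out to be (Corollary~\ref{cor:mix}).

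\paragraph{Top-$t$ preferences.} For constant metric distortion, the bounds of~\cite{GLS23} leave the optimal utilitarian distortion between $\Omega(\max\{(m/t)^{3/2},\sqrt m\})$ and $O(m^{3/2})$, and its authors ask for tight bounds. We give them for every $t$ and every metric distortion $D$ that exceeds the optimum by a fixed margin. The answer is
\[
\Theta\left(\frac{m}{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D}\right)
\]
(Theorem~\ref{thm:frontier}). With no metric requirement the optimum is $\Theta(\max\{m/t,\sqrt m\})$~\cite{BHLS22}. So these two worlds conflict whenever $t$ is neither $O(1)$ nor $\Omega(m)$, even if we only ask for finite metric distortion. Fairness, in contrast, conflicts with neither. The optimal bound $\Theta(m/t+\log m)$ is attainable at every point of the trade-off.

\paragraph{Clones.} The unit-sum normalization depends on how many times each option appears on the ballot. We show that our rule is also asymptotically optimal when utilities are normalized with respect to hidden multiplicities. We also show that every rule that is independent of clones has utilitarian distortion $\Omega(\sqrt{m\log m})$ (Theorem~\ref{thm:clones}).

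\subsection{Related Work}

Procaccia and Rosenschein~\cite{PR06} defined distortion. Boutilier et al.~\cite{BCHL+15} proved the $\Omega(\sqrt m)$ utilitarian lower bound. Ebadian et al.~\cite{EKPS24} matched it using stable lotteries~\cite{CJMW20}, and they introduced the worst-case study of proportional fairness. Borodin et al.~\cite{BHLS22} treated top-$t$ preferences.

Anshelevich et al.~\cite{ABEP+18} introduced metric distortion. Random Dictatorship achieves $3$~\cite{AP17}, and no top-$t$ rule with $t<m/2$ beats $3-2/\lfloor m/t\rfloor$~\cite{GAX17}. For full rankings, Charikar et al.~\cite{CRWW24} first broke the barrier of $3$. Frank~\cite{Fra26} and Ye~\cite{Ye26} reached $5/2$, and Shah~\cite{Sha26} and Cai et al.~\cite{CFH+26} came close to the lower bound of~\cite{CR22}.

The closest work is~\cite{GLS23}, and we borrow three things from it. The first is truncation: an agent may only promote alternatives that she prefers to a safe reference point. Our reference point is a draw from the output lottery itself. The second is mixing rules to combine guarantees. The third is the outline of the second construction in Lemma~\ref{lem:lower}.

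Lotteries that are stationary under a random agent's choice also have a history. They appear in the work of Brandl and Brandt~\cite{BB24} on maximal lotteries and of Cai et al.~\cite{CFH+26} on $g$-stable lotteries. Our quantile draws are a form of the threshold equilibria of Song, Nguyen, and Lin~\cite{SNL26}. Protecting the quantile of order $1/\sqrt m$ follows~\cite{EKPS24}. The ingredients that I believe are new are the \emph{rescue} step and the agent-specific window of quantiles. Together they do the work that the uniform distribution does in earlier proofs.

\section{Preliminaries}

Each agent $i$ has a ranking $\succ_i$ of the $m\ge2$ alternatives, with first choice $\tp_i$. She reports the set $T_i$ of her first $t$ alternatives, in order. We say that she \emph{lists} these alternatives. The case $t=m$ is that of full rankings. A voting rule maps the reports to a lottery $p$. We write $\E_i$ and $\Pr_i$ for a uniformly random agent. All guarantees are worst-case over the number of agents, the reports, the unreported parts of the rankings, and the consistent cardinal preferences.

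For a lottery $p$, define
\[
P_i(X)=\begin{cases}p(\{Y:Y\succeq_i X\})&\text{if }X\in T_i,\\ p(T_i)&\text{if }X\notin T_i.\end{cases}
\]
This depends only on $p$ and on the report of agent $i$.

\subsection{Metric Framework}

Agents and alternatives are points of a pseudometric space, and $X\succ_iY$ implies $d(i,X)\le d(i,Y)$. Let $\SC(X)=\E_i\,d(i,X)$ and $\SC(p)=\E_{X\sim p}\SC(X)$. A rule has \emph{metric distortion} at most $D$ if its output always satisfies $\SC(p)\le D\min_X\SC(X)$.

\subsection{Utilitarian Framework}

Each agent has a nonnegative utility function $u_i$, and $X\succ_iY$ implies $u_i(X)\ge u_i(Y)$. Let $u_i(p)=\E_{X\sim p}u_i(X)$, $\SW(X)=\E_i\,u_i(X)$, and $\SW(p)=\E_i\,u_i(p)$. A rule has \emph{utilitarian distortion} at most $U$ if $\max_X\SW(X)\le U\cdot\SW(p)$ whenever $\sum_Xu_i(X)=1$ for all $i$. With or without this normalization,
\begin{equation}\label{eq:basic}
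u_i(p)\ge P_i(X)\,u_i(X)\qquad\text{for all $i$ and $X$.}
\end{equation}

\subsection{Fairness Framework}

Now the $u_i$ are arbitrary consistent utility functions that are not identically zero. A rule has \emph{proportional fairness} at most $\alpha$ if its output always satisfies
\[
\E_i\,\frac{u_i(X)}{u_i(p)}\le\alpha\qquad\text{for every alternative }X.
\]
By the AM--GM inequality, $p$ then approximates the Nash welfare $(\prod_iu_i)^{1/n}$ of every lottery within a factor $\alpha$. It also lies in the $\alpha$-approximate core~\cite{EKPS24}. By~\eqref{eq:basic}, it suffices to prove that $\E_i[1/P_i(X)]\le\alpha$ for every $X$.

We use two known lower bounds, both of which hold for full rankings and hence for every $t$. Every rule has utilitarian distortion $\Omega(\sqrt m)$~\cite{BCHL+15}. Every rule has proportional fairness $\Omega(\log m)$~\cite{EKPS24}.

\section{A Randomized Voting Rule}

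We first check that the two natural candidates fail.

\begin{proposition}
The rule that optimizes proportional fairness on each profile has unbounded metric distortion. The Truncated Harmonic rule has proportional fairness $\Omega(\sqrt m)$.
\end{proposition}
\begin{proof}
Take two alternatives $X,Y$, and let a fraction $x$ of the agents prefer $Y$. The worst-case proportional fairness of $p$ is
\[
\max\left\{x+\frac{1-x}{p(X)},\ 1-x+\frac{x}{p(Y)}\right\},
\]
which is minimized when $p(Y)/p(X)=\sqrt{x/(1-x)}$. On a line, put $Y$ at $0$, its supporters at $1$, and everything else at $2$. Then $\SC(X)=x$ and $\SC(Y)\ge1$. The distortion is at least $p(Y)/x$, which tends to infinity as $x\to0$.

Truncated Harmonic~\cite{GLS23} fixes an alternative $\hat X$ that is some agent's first choice, and it picks a random agent. It never returns an alternative that this agent ranks below $\hat X$, and it returns any other $Y\ne\hat X$ of rank $r$ with probability at most $1/r$. Take $k$ agents and $m=k^2+1$. Each agent ranks $k$ alternatives of her own, then a common alternative $X$, then the other agents' first choices, and then the rest. Suppose $\tp_i\neq\hat X$. If another agent is picked, then the only alternatives that $i$ weakly prefers to $X$ and that can be returned are $X$ and $\tp_i$, each with probability at most $1/k$. Hence $P_i(X)\le3/k$. Give each agent utility $1$ for her first $k+1$ alternatives and $0$ for the others. Then $\E_i[u_i(X)/u_i(p)]\ge(k-1)/3$.
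\end{proof}

We define our rule for every $t$ at once. Fix $\gamma\in(0,1/6]$, and set
\[
L=\lceil\log_2(2t)\rceil,\qquad \beta_0=\frac{\gamma\sqrt t}{2m}.
\]
Given a lottery $p$, agent $i$ has two ways to improve on it.

A \emph{$\beta$-draw}, for $\beta\in(0,1]$, samples from the top $\beta$ quantile of $p$. Lay out the alternatives of $T_i$ from best to worst as consecutive intervals starting at $0$, giving $X$ length $p(X)$. Pick $\xi$ uniformly from $[0,\beta)$. Nominate the alternative whose interval contains $\xi$, or nominate $\tp_i$ if $\xi\ge p(T_i)$.

A \emph{rescue} supports a neglected alternative. Draw $Y\sim p$, and let
\[
U_i(Y)=\{X\in T_i:X\succeq_iY\},\qquad \mu_i(Y)=\min_{X\in U_i(Y)}p(X).
\]
Nominate an alternative in $U_i(Y)$ that attains the minimum, breaking ties by any distribution. Note that $U_i(Y)=T_i$ when $Y\notin T_i$, so the report of agent $i$ determines this set.

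\begin{definition}[Stationary Nomination]
Given a lottery $p$, pick an agent $i$ uniformly at random and obtain a nominee as follows:
\begin{itemize}
\item with probability $1-3\gamma$, she nominates $\tp_i$;
\item with probability $\gamma$, she performs a rescue;
\item with probability $\gamma$, she performs a $\beta_0$-draw;
\item with probability $\gamma$, she picks $j\in\{1,\dots,L\}$ uniformly and performs a $\beta_{ij}$-draw, where $\beta_{ij}=\min\{1,2^jp(\tp_i)\}$.
\end{itemize}
The lottery $p$ is \emph{stationary} if, for some tie-breaking, the nominee has distribution $p$. The rule returns any stationary lottery.
\end{definition}

\begin{lemma}
A stationary lottery exists.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the compact convex set of lotteries with
\begin{equation}\label{eq:plu}
p(X)\ge(1-3\gamma)\Pr_i[\tp_i=X]\qquad\text{for all }X.
\end{equation}
On $\mathcal D$ every $\beta_{ij}$ is positive and continuous, so the distribution of each quantile draw is continuous in $p$. For fixed $i$ and $Y$, the set of distributions on the minimizers in $U_i(Y)$ is nonempty and convex, and it has a closed graph as a function of $p$. Thus the set of possible nominee distributions is nonempty and convex and has a closed graph. It is contained in $\mathcal D$ because of the first step. Kakutani's theorem gives a fixed point.
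\end{proof}

\begin{theorem}\label{thm:rule}
Every stationary lottery has
\begin{align*}
\text{metric distortion}&\le1+\frac2{1-3\gamma},\\
\text{proportional fairness}&\le\frac1\gamma\left(2L+\frac{3m}t\right),\\
\text{utilitarian distortion}&\le\frac1\gamma\left(\frac{4m}{\sqrt t}+3\Big(\frac mt\Big)^{3/2}\right).
\end{align*}
\end{theorem}

For $t=m$ and $\gamma=\varepsilon/12$ with $\varepsilon\le1$, these bounds are at most $3+\varepsilon$, $O(\log m/\varepsilon)$, and $O(\sqrt m/\varepsilon)$. The next three subsections prove them in order. Throughout, $p$ is stationary.

\subsection{Metric Distortion Guarantees}

\begin{lemma}\label{lem:metric}
For every consistent metric and every alternative $X^*$,
\[
\E_{Y\sim p}\,d(X^*,Y)\le\frac{2\,\SC(X^*)}{1-3\gamma}.
\]
\end{lemma}
\begin{proof}
Write $\Delta$ for the left-hand side, and let $Z$ be the nominee of agent $i$.

In a rescue, $Z\succeq_iY$ for the draw $Y\sim p$. The same holds for a $\beta$-draw under a suitable coupling. Lay out the entire ranking of $i$ on $[0,1)$, and let $Y$ be the alternative at position $\xi/\beta$. Then $Y\sim p$, and $Z\succeq_iY$ because $\xi\le\xi/\beta$. So in each of the last three steps of the rule,
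\[
\E\,d(i,Z)\le\E_{Y\sim p}\,d(i,Y)\le d(i,X^*)+\Delta .
\]
In the first step, $d(i,Z)\le d(i,X^*)$. Now use $d(X^*,Z)\le d(i,X^*)+d(i,Z)$ and average over agents and steps. Since the nominee has distribution $p$, we get $\Delta\le2\,\SC(X^*)+3\gamma\Delta$.
\end{proof}

The triangle inequality gives $\SC(p)\le\SC(X^*)+\Delta$, which proves the first bound of Theorem~\ref{thm:rule}.

\subsection{Proportional Fairness Guarantees}

Stationarity says that no step can nominate an alternative $X$ with probability more than $p(X)/\gamma$. The following lemma records the consequences.

\begin{lemma}\label{lem:stationary}
We have $\mu_i(Y)>0$ whenever $p(Y)>0$. Moreover, for every alternative $X$,
\begin{align}
\E_i\,\E_{Y\sim p}\,\frac1{\mu_i(Y)}&\le\frac m\gamma,\label{eq:rescue}\\
\E_i\,\frac1{p(T_i)}&\le\frac{2m}{\gamma t},\label{eq:list}\\
\Pr_i[X\in T_i,\ P_i(X)\le\beta_0]&\le\frac{\beta_0}\gamma,\label{eq:fixed}\\
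\E_i\sum_{j=1}^L\frac{\one[X\in T_i,\ P_i(X)\le\beta_{ij}]}{\beta_{ij}}&\le\frac L\gamma.\label{eq:window}
\end{align}
\end{lemma}
\begin{proof}
Let $r$ be the distribution of the nominee in a rescue by a random agent, so that $r\le p/\gamma$. The nominee $Z$ satisfies $p(Z)=\mu_i(Y)$, and this is positive because $r(Z)>0$. The left side of~\eqref{eq:rescue} therefore equals $\sum_{Z:p(Z)>0}r(Z)/p(Z)$, which is at most $m/\gamma$.

If $Y\notin T_i$, then $p(T_i)\ge t\mu_i(Y)$. Hence
\[
\frac1{p(T_i)}=1+\frac{\Pr_{Y\sim p}[Y\notin T_i]}{p(T_i)}\le1+\frac1t\,\E_{Y\sim p}\frac1{\mu_i(Y)},
\]
and~\eqref{eq:list} follows from~\eqref{eq:rescue}.

For the last two inequalities, suppose first that $p(X)>0$. If $X\in T_i$ and $P_i(X)\le\beta$, then the interval of $X$ lies inside $[0,\beta)$. A $\beta$-draw by agent $i$ then nominates $X$ with probability at least $p(X)/\beta$. Apply this to the third and fourth steps of the rule and divide by $p(X)$.

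Now suppose that $p(X)=0$ and $X\in T_i$. If some $Y$ with $p(Y)>0$ were ranked below $X$, then $\mu_i(Y)=0$, which is impossible. So $P_i(X)=1$. The event in~\eqref{eq:fixed} is then empty, and each summand in~\eqref{eq:window} is at most $1$.
\end{proof}

\begin{lemma}\label{lem:pf}
For every $X$, we have $\E_i[1/P_i(X)]\le(2L+3m/t)/\gamma$.
\end{lemma}
\begin{proof}
We split the agents into three groups.

Agents with $X\notin T_i$ contribute at most $2m/(\gamma t)$, by~\eqref{eq:list}.

Next, consider agents with $X\in T_i$ and $P_i(X)>2^Lp(\tp_i)$. For them, $1/P_i(X)\le1/(2t\,p(\tp_i))$. Group all agents by their first choice. By~\eqref{eq:plu}, $\E_i[1/p(\tp_i)]\le m/(1-3\gamma)\le2m$. So these agents contribute at most $m/t$.

For each remaining agent, take the least $j\ge1$ with $P_i(X)\le2^jp(\tp_i)$. Then $j\le L$. Since $p(\tp_i)\le P_i(X)\le1$, we have $P_i(X)\le\beta_{ij}\le2P_i(X)$. Thus $1/P_i(X)$ is at most twice her $j$th summand in~\eqref{eq:window}, and these agents contribute at most $2L/\gamma$.
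\end{proof}

This proves the second bound of Theorem~\ref{thm:rule}. The proof also shows why the window slides. The probabilities $P_i(X)$ can range over about $\log n$ scales. Each agent covers only the $L$ scales just above $p(\tp_i)$, and the scales she omits cost little in total.

\subsection{Utilitarian Distortion Guarantees}

With full rankings, the uniform lottery has welfare $1/m$. The rescue step recovers this baseline up to a constant factor, without using any alternative that could be far away.

\begin{lemma}\label{lem:baseline}
For unit-sum utilities, $\SW(p)\ge\gamma t/(4m^2)$.
\end{lemma}
\begin{proof}
The alternatives in $T_i$ carry utility at least $t/m$. Fix $Y$ with $p(Y)>0$. Every alternative in $U_i(Y)$ has probability at least $\mu_i(Y)$, and every other alternative in $T_i$ has utility at most $u_i(Y)$. Therefore
\[
\frac tm\le\frac{u_i(p)}{\mu_i(Y)}+t\,u_i(Y).
\]
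Take square roots, use $\sqrt{a+b}\le\sqrt a+\sqrt b$, and average over $i$ and $Y\sim p$. Cauchy--Schwarz and~\eqref{eq:rescue} give
\[
\sqrt{t/m}\le\sqrt{\SW(p)\,m/\gamma}+\sqrt{t\,\SW(p)}\le2\sqrt{\SW(p)\,m/\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:welfare}
For unit-sum utilities and every $X$,
\begin{align}
\E_i\big[u_i(X)\one[X\in T_i]\big]&\le\frac{4m}{\gamma\sqrt t}\,\SW(p),\label{eq:listed}\\
\E_i\big[u_i(X)\one[X\notin T_i]\big]&\le\frac3\gamma\Big(\frac mt\Big)^{3/2}\SW(p).\label{eq:unlisted}
\end{align}
\end{lemma}
\begin{proof}
Consider the agents who list $X$. Those with $P_i(X)\le\beta_0$ contribute at most $\beta_0/\gamma$, by~\eqref{eq:fixed} and $u_i\le1$. The others contribute at most $\SW(p)/\beta_0$, by~\eqref{eq:basic}. By Lemma~\ref{lem:baseline} and the choice of $\beta_0$, each term is at most $2m\,\SW(p)/(\gamma\sqrt t)$.

If $X\notin T_i$, then $u_i(X)\le1/t$ and $u_i(X)\le u_i(p)/p(T_i)$. Taking the geometric mean,
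\begin{equation}\label{eq:gm}
u_i(X)\le\sqrt{\frac{u_i(p)}{t\,p(T_i)}}.
\end{equation}
By Cauchy--Schwarz and~\eqref{eq:list}, these agents contribute at most $\sqrt{2m\,\SW(p)/(\gamma t^2)}$. By Lemma~\ref{lem:baseline}, this is at most $\sqrt8\,(m/t)^{3/2}\,\SW(p)/\gamma$.
\end{proof}

Adding the two inequalities completes the proof of Theorem~\ref{thm:rule}.

\begin{remark}
When $t=m$, the proof uses only $u_i\le1$ and $\sum_Xu_i(X)\ge1$. The $O(\sqrt m)$ bound therefore also covers unit-range and approval utilities.
\end{remark}

\subsection{Near-Optimal Metric Distortion and Computation}

\begin{corollary}\label{cor:mix}
Let $g$ be any top-$t$ rule with metric distortion $\rho$, and let $\varepsilon\in(0,1]$. There is a top-$t$ rule with metric distortion at most $\rho+\varepsilon$, proportional fairness $O((m/t+\log m)/\varepsilon)$, and utilitarian distortion $O((m/\sqrt t+(m/t)^{3/2})/\varepsilon)$.
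\end{corollary}
\begin{proof}
With probability $\delta=\varepsilon/4$, use Stationary Nomination with $\gamma=1/6$. Otherwise use $g$. The metric distortion is at most $(1-\delta)\rho+5\delta\le\rho+\varepsilon$. Every agent keeps at least a fraction $\delta$ of her utility from the stationary lottery.
\end{proof}

Cai et al.~\cite{CFH+26} prove that some rule on full rankings has metric distortion at most $2.1248$. Using it as $g$ gives metric distortion at most $2.125$, utilitarian distortion $O(\sqrt m)$, and proportional fairness $O(\log m)$.

We do not need to compute a fixed point to obtain the guarantees of Theorem~\ref{thm:rule}.

\begin{proposition}
For rational $\gamma$, one can compute in polynomial time a lottery that meets the metric bound of Theorem~\ref{thm:rule} and meets its other two bounds within a factor $2$.
\end{proposition}
\begin{proof}
Let $F$ and $U$ be the fairness and utilitarian bounds of the theorem, rounded up to integers. Define
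\[
\varphi(x)=\max\{2^{j+1}-4^jx:\ j=0,1,\dots,\lceil\log_2(2n)\rceil\}.
\]
Each line is tangent to $1/x$, so $\varphi(x)\le1/x$. For $x\in[1/(2n),1]$, choosing $j$ with $2^jx\in[1/2,1]$ gives $\varphi(x)\ge3/(4x)$. We seek a lottery $p$, and lotteries $q_i$ supported on $T_i$, such that:
\begin{enumerate}
\item $p(X)=\E_i[(1-3\gamma)\one[\tp_i=X]+3\gamma q_i(X)]$ for all $X$, and $q_i(\{Y:Y\succeq_iX\})\ge P_i(X)$ for all $X\in T_i$;
\item $\E_i\,\varphi(P_i(X))\le F$ for all $X$;
\item $\SW(X)\le U\cdot\SW(p)$ for all $X$ and all consistent unit-sum utilities.
\end{enumerate}
A stationary lottery is feasible, with $q_i$ the average of the last three steps for agent $i$. Conversely, condition 1 is all that Lemma~\ref{lem:metric} uses. It also gives $P_i(X)\ge1/(2n)$, so condition 2 implies proportional fairness at most $4F/3$.

The conditions define a rational polytope. Condition 3 can be separated by solving, for each $X$ and $i$, the linear program that maximizes $u_i(X)-Uu_i(p)$ over consistent unit-sum $u_i$. The ellipsoid method therefore finds a feasible point.
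\end{proof}

\section{Partial Ordinal Preferences (Top-$t$)}

We now determine the whole trade-off. Let $\rho_{m,t}$ be the infimum of the metric distortion of top-$t$ rules on $m$ alternatives.

\begin{theorem}\label{thm:frontier}
Fix $\varepsilon\in(0,1]$. For all $1\le t\le m$ and all finite $D\ge\rho_{m,t}+\varepsilon$, the best utilitarian distortion of a top-$t$ rule with metric distortion at most $D$ is
\[
\Theta\left(\frac m{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D}\right).
\]
One rule attains this bound and also has proportional fairness $O(m/t+\log m)$. No top-$t$ rule has asymptotically better proportional fairness. The implied constants depend only on $\varepsilon$.
\end{theorem}

\subsection{Upper Bounds}

For $D<5$, apply Corollary~\ref{cor:mix} with $\varepsilon/2$ to a rule whose metric distortion is at most $\rho_{m,t}+\varepsilon/2$. For $D\ge5$, apply the next lemma with $K=(D-1)/4$. It spends the extra metric allowance on raising small probabilities.

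\begin{lemma}
For every $K\ge1$, there is a top-$t$ rule with metric distortion at most $1+4K$, proportional fairness $O(m/t+\log m)$, and utilitarian distortion at most $52m/\sqrt t+34(m/t)^{3/2}/\sqrt K$.
\end{lemma}
\begin{proof}
Let $p$ be stationary for $\gamma=1/6$. Choose a lottery $r$ with
\[
\min\{Kp(X),1/m\}\le r(X)\le Kp(X)\qquad\text{for all }X.
\]
It exists because the lower bounds sum to at most $1$ and the upper bounds sum to at least $1$. Return $p'=(p+r)/2$.

Since $p'\le Kp$, Lemma~\ref{lem:metric} gives $\E_{Y\sim p'}d(X^*,Y)\le4K\,\SC(X^*)$, which proves the metric bound. Since $p'\ge p/2$, proportional fairness at most doubles. For the same reason, $\SW(p')\ge t/(48m^2)$, and by~\eqref{eq:listed} the agents who list $X$ contribute at most $(48m/\sqrt t)\,\SW(p')$ to $\SW(X)$.

It remains to treat agents with $X\notin T_i$. Let $\mu_i=\min_{Y\in T_i}p(Y)$, and let $R$ be the set of agents with $p(T_i)<1/2$ and $K\mu_i<1/m$.

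For $i\notin R$ we have $p'(T_i)\ge t/(4m)$. By~\eqref{eq:basic}, these agents contribute at most $(4m/t)\,\SW(p')$.

For $i\in R$ we have $p'(T_i)\ge tK\mu_i/2$. A draw $Y\sim p$ falls outside $T_i$ with probability more than $1/2$, and then $\mu_i(Y)=\mu_i$. So~\eqref{eq:rescue} gives $\E_i[\one[i\in R]/\mu_i]\le12m$. Inequality~\eqref{eq:gm} holds for any lottery. Applying it to $p'$ and using Cauchy--Schwarz, the agents in $R$ contribute at most
\[
\sqrt{\frac{24m\,\SW(p')}{t^2K}}\le\frac{34(m/t)^{3/2}}{\sqrt K}\,\SW(p').\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{lem:lower}
Every top-$t$ rule with metric distortion at most $D<\infty$ has utilitarian distortion $\Omega(m/\sqrt t+(m/t)^{3/2}/\sqrt D)$.
\end{lemma}
\begin{proof}
Let $h=\lfloor m/3\rfloor$. If $t>h$, the claimed bound is $O(\sqrt m)$ and follows from~\cite{BCHL+15}. So assume $t\le h$. We may also assume $D\ge4$.

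Partition the alternatives into sets $B$, $C$, and $H$ with $|B|=|C|=h$ and $|H|\ge h$. Arrange $C$ in a cycle. In both profiles below, nobody lists an alternative in $H$. This forces $p(H)=0$, since $H$ could be at distance $1$ from a single point that contains everything else. Call an agent \emph{indifferent} if her utility is uniform on $T_i\cup H$. Her utilities are then at most $1/h$.

\emph{First profile.} Let $k=\lceil h/\sqrt t\rceil$, so that $h/\sqrt t\le k\le\min\{h,2h/\sqrt t\}$. Choose $B_1,\dots,B_k\in B$. For each $a\le k$ and each of the $h$ starting points in $C$, one agent lists $B_a$ followed by $t-1$ consecutive alternatives of $C$ from that starting point. Every alternative is listed by at most a fraction $t/h$ of the agents.

Pick $a$ with $p(B_a)\le1/k$. Agents who rank $B_a$ first have utility $1$ for it, and all others are indifferent. Then $\SW(B_a)\ge1/k$, while
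\[
\SW(p)\le\frac1{k^2}+\frac t{h^2}\le\frac{2t}{h^2}.
\]
The distortion is at least $h/(4\sqrt t)$.

\emph{Second profile.} Choose $k=\lfloor h/t\rfloor\ge h/(2t)$ disjoint blocks of size $t$ in $B$. Let $x=1/\lceil\sqrt{Dh/t}\rceil$, so that
\[
\tfrac12\sqrt{t/(Dh)}\le x\le\sqrt{t/(Dh)}\le\tfrac12 .
\]
There are $kh/x$ agents. A minority consisting of a fraction $x$ of them is divided evenly among the blocks, and each lists her block. The other agents list $t$ consecutive alternatives of $C$, with all starting points equally frequent.

On a line, put $B$ at $0$, the minority at $1$, and everything else at $2$. This is consistent with the reports. Alternatives in $C$ have cost $x$, and alternatives in $B$ have cost at least $1$. Hence $p(B)\le Dx$.

Now fix $X^*\in H$. Each minority agent has utility uniform on $T_i\cup\{X^*\}$, and all others are indifferent. Then $\SW(X^*)\ge x/(2t)$. An alternative in $B$ has welfare at most $x/(kt)\le2x/h$, and an alternative in $C$ has welfare at most $t/h^2$. So
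\[
\SW(p)\le\frac{2Dx^2}h+\frac t{h^2}\le\frac{3t}{h^2}.
\]
The distortion is at least $(h/t)^{3/2}/(12\sqrt D)$.
\end{proof}

\begin{lemma}
Every top-$t$ rule has proportional fairness $\Omega(m/t+\log m)$.
\end{lemma}
\begin{proof}
The logarithmic term is from~\cite{EKPS24}. For the other term, assume $t\le m/2$ and take $k=\lfloor m/(2t)\rfloor$ agents with disjoint lists. At least $m/2$ alternatives are unlisted, so one of them, $X$, has $p(X)\le2/m$. Give agent $i$ utility $1$ on $T_i\cup\{X\}$ and $0$ elsewhere. Then $\E_i\,u_i(p)\le1/k+2/m\le2/k$. By Jensen's inequality, $\E_i[u_i(X)/u_i(p)]\ge k/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:frontier}.

\section{Clones and Hidden Multiplicities}

We return to full rankings. Suppose that each alternative $X$ stands for $w(X)\ge1$ identical options, and that the rule knows neither $w$ nor $M=\sum_Xw(X)$. Call utilities \emph{$M$-balanced} if, for some such $w$, every agent has $u_i\le1$ and $\sum_Xw(X)u_i(X)\ge1$. This extends the balanced utilities of~\cite{EKPS24}, and it includes utilities that are unit-sum or unit-range over the $M$ options.

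To \emph{clone} an alternative is to replace it by several alternatives that are consecutive in every ranking. A rule is \emph{independent of clones} if cloning an alternative never changes the probability of any other alternative.

\begin{theorem}\label{thm:clones}
\begin{enumerate}
\item[(a)] For fixed $\gamma$, Stationary Nomination has distortion $O(\sqrt M\log m)$ on $M$-balanced utilities, for all $M$ simultaneously.
\item[(b)] For infinitely many $m$, every rule has distortion $\Omega(\sqrt M\log m)$ on $M$-balanced utilities for some $M\le3m^2$.
\item[(c)] Every rule that is independent of clones has unit-sum utilitarian distortion $\Omega(\sqrt{M\log M})$ on $M$ alternatives, for infinitely many $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\alpha=O(\log m)$ be the proportional fairness of $p$. Averaging its definition over $X$ with weights $w(X)/M$ gives $\E_i[1/u_i(p)]\le\alpha M$. Hence $\SW(p)\ge1/(\alpha M)$. By Cauchy--Schwarz and $u_i\le1$,
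\[
\SW(X)^2\le\E_i\left[\frac{u_i(X)^2}{u_i(p)}\right]\SW(p)\le\alpha\,\SW(p).
\]
Therefore $\SW(X)/\SW(p)\le\sqrt{\alpha/\SW(p)}\le\alpha\sqrt M$.

For (b) and (c), let $h\ge2$ be even. The alternatives are the $m=2^{h+1}-1$ nodes of a complete binary tree with levels $0,\dots,h$. There is one agent for each leaf. She ranks the path from her leaf to the root first, in that order, and then the other nodes.

Let $p$ be the output, and let $\pi_l$ be its mass on level $l$. Set $Q_j=\sum_{l\ge j}2^{j-l}\pi_l$. Then $\sum_jQ_j\le2$, so some $j\in\{h/2,\dots,h\}$ has $Q_j\le4/h$. Let $S_i$ be the path from the leaf of agent $i$ up to and including her ancestor on level $j$. Then $\E_i\,p(S_i)=2^{-j}Q_j$. Choose a node $X^*$ on level $j$ such that the average of $p(S_i)$ over the agents below it is at most $2^{-j}Q_j$. Call these agents \emph{special}. They form a fraction $2^{-j}$ of all agents.

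(b) Give weight $2^j$ to each node on level $j$ and weight $1$ to the others. Since $m\le2\cdot4^j$, we have $M\le3\cdot4^j\le3m^2$. Special agents have utility $1$ on $S_i$, and the others have utility $2^{-j}$ on $S_i$. All other utilities are $0$. These utilities are $M$-balanced. We have $\SW(X^*)=2^{-j}$ and $\SW(p)\le2\cdot4^{-j}Q_j$. The distortion is at least $2^jh/8=\Omega(\sqrt M\log m)$.

(c) One at a time, replace each node on level $j$ other than $X^*$ by $2^jh$ clones. Each step preserves the probabilities of all other alternatives, and hence the total probability of the new clones. So $p(S_i)$ is unchanged, where $S_i$ now includes the clones. The new number of alternatives satisfies $m\le M\le2h\cdot4^j$.

Let every agent have utility uniform on $S_i$. For a special agent, $|S_i|=\ell:=h-j+1\le h$. For the others, $|S_i|\ge2^jh$. Thus $\SW(X^*)=2^{-j}/\ell$, while the welfare of the output is at most
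\[
\frac{4^{-j}Q_j}\ell+\frac{4^{-j}Q_j}h\le\frac{2\cdot4^{-j}Q_j}\ell .
\]
The distortion is at least $2^jh/8\ge\sqrt{Mh/2}\,/8$. Finally, $\log_2M\le3h$.
\end{proof}

\section{Discussion}

For randomized rules with full rankings, the choice among the three models costs only a constant factor: one lottery is asymptotically optimal in all of them. With short ballots, the only asymptotic conflict is between the metric and utilitarian objectives, and Theorem~\ref{thm:frontier} measures it.

This paper does not determine the optimal metric distortion, which remains between $2.1126$ and $2.1248$. Corollary~\ref{cor:mix} only shows that any improvement of the upper bound carries over to the three-world setting. Our other bounds grow as $1/\varepsilon$ when the metric distortion comes within $\varepsilon$ of the optimum, and we do not know whether this dependence is necessary.

Two further questions concern axioms. A nomination depends only on the lottery and on one ballot, so a lottery that is stationary for two electorates is stationary for their union. Viewed as a set-valued rule, Stationary Nomination is therefore population-consistent in the sense of~\cite{BBS16}. The mixture in Corollary~\ref{cor:mix} need not be. Can a population-consistent rule keep the other two guarantees with metric distortion below $3$? And is the bound $\Omega(\sqrt{m\log m})$ of Theorem~\ref{thm:clones} tight for rules that are independent of clones?

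\end{document}
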